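\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dr}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vi}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}x}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{con}[thm]{Convention}

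\title{A short proof of the compactness of the support for the complex saturated nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
B\'egout and D\'{\i}az have shown that, for suitable complex $a$ and $b,$ the solutions of $-\Delta u+a\,u/|u|+b\,u=F$ have compact support when $F$ is uniformly small outside a compact set. We give a short proof of their theorem, in the whole space and for the Dirichlet and Neumann problems. It consists of one test function, Nash's inequality and an induction. No trace on a sphere and no differential inequality are used. In the whole space the same argument applies to every $b\in\C$ and gives the optimal smallness threshold for $F,$ which is the distance from $a$ to the half-line $(-\infty,0].$
\end{abstract}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification: 35J10 (35Q55, 35R35)}}
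{\let\thefootnote\relax\footnotetext{Keywords: Schr\"odinger equation, saturated nonlinearity, compact support, Nash's inequality}}

\tableofcontents

\section{Introduction}
\label{intro}

This paper is concerned with the support of the solutions of
\begin{gather}
\label{nls}
\begin{cases}
-\Delta u+a\,U+b\,u+\phi\,u=F, \text{ in } \Omega, \medskip \\
|U|\le1, \text{ and } U=\dfrac{u}{|u|} \text{ where } u\neq0.
\end{cases}
\end{gather}
Here $a$ and $b$ are complex numbers, $\phi\ge0$ is a potential, and $\Omega\subseteq\R^N$ is an open set. On its boundary $\Gamma$ we impose either the Dirichlet condition
\begin{gather}
\label{dir}
u_{|\Gamma}=0,
\end{gather}
or the Neumann condition
\begin{gather}
\label{neu}
\frac{\partial u}{\partial\nu}_{|\Gamma}=0.
\end{gather}
Equation~\eqref{nls} describes the profiles of solitary waves of the Schr\"odinger equation with a saturated nonlinearity. We refer to \cite{BD25} for its origin in nonlinear optics.

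For real scalar problems, the compactness of the support is obtained by comparison, as in Brezis~\cite{Bre}. No comparison principle is available for complex coefficients. B\'egout and D\'{\i}az~\cite[Theorems~5.1 and~5.2]{BD25} nevertheless proved that the support is compact when $|F|$ is small enough outside a compact set. They follow the local energy method of Antontsev, D\'{\i}az and Shmarev~\cite{ADS}. Their proof starts from two energy identities on balls, with boundary terms (\cite[Theorem~3.1]{BD14}), and combines them by an algebraic lemma (\cite[Lemma~4.5]{BD15}). The boundary terms are estimated with the interpolation-trace inequality of D\'{\i}az and V\'eron~\cite{DV}. This leads to a nonlinear differential inequality in the radius, which is integrated on each ball of a covering. The sequel \cite{BDss} on self-similar solutions also relies on the local energy method, and we know of no other proof.

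Our proof uses none of these auxiliary results. We test \eqref{nls} with $\ovl\theta\zeta^2u,$ where $\theta$ is a constant of modulus one and $\zeta$ is a cut-off function. This bounds $\|\nabla v\|_{L^2}^2+\|v\|_{L^1},$ for $v=\zeta^2u,$ by the mass $\int|u|^2$ on the support of $\zeta.$ By Nash's inequality, $\|v\|_{L^2}^2$ is bounded by a power greater than one of the same quantity. Hence, if the rescaled mass of $u$ is small on the $\rho$-neighborhood of a set, it is small on the $\frac\rho2$-neighborhood, and so $u$ vanishes on the set. The set is arbitrary, so that no covering is needed.

The ingredients are classical. Iterating a cut-off energy estimate against a Sobolev-type inequality is the method of De~Giorgi~\cite{DG} and Stampacchia~\cite{Sta}. It has been used to control supports in degenerate parabolic problems by Dal~Passo, Giacomelli and Gr\"un~\cite{DGG} and by Giacomelli and Gr\"un~\cite{GG}. Before that, Bernis~\cite{Ber} obtained compact supports for elliptic equations of any order from weighted energy estimates. Carles and Gallo~\cite{CG} used Nash's inequality to prove finite time extinction for the saturated Schr\"odinger equation. For $\Delta u=u/|u|,$ our Theorem~\ref{thmvan} is an integral counterpart of the non-degeneracy property of Andersson, Shahgholian, Uraltseva and Weiss~\cite{ASUW}. The factor $\theta$ is the usual rotation of a sectorial form, and it does the work of \cite[Lemma~4.5]{BD15}. Finally, two ideas are taken from \cite{BD25}: the source is absorbed by the $L^1$ term and, in a domain, one shows that $u$ vanishes on a collar before treating the exterior.

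We also give short proofs of the existence and uniqueness that are needed for solitary waves. This yields the following statement, which is \cite[Theorem~1.1]{BD25} when $\lambda\in\{1,\vi,-\vi\},$ with the smallness condition on $F$ made explicit.

\begin{thm}
\label{thmA}
Let $\lambda\in\C\setminus\{0\}$ with $\Re(\lambda)\ge0,$ let $\mu>0,$ and let $F\in H^{-1}(\R^N)$ satisfy $\|F\|_{L^\infty(\R^N\setminus K)}<|\lambda|$ for some compact set $K.$ Then the equation
\begin{gather*}
-\Delta u_0+\lambda\,U_0+\mu\,u_0=-F, \text{ in } \R^N,
\end{gather*}
has exactly one global weak solution $(u_0,U_0)$ $($Definition~$\ref{defsol}),$ and $\supp u_0$ is compact. The pair $(u,U)=e^{\vi\mu t}(u_0,U_0)$ satisfies $u\in C^\infty(\R;H^1(\R^N)),$ $\supp u(t)=\supp u_0$ for all $t\in\R,$ and
\begin{gather}
\label{evo}
\vi\frac{\partial u}{\partial t}+\Delta u=\lambda\,U+F(x)e^{\vi\mu t} \text{ in } \R\times\R^N, \qquad u(0)=u_0.
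\end{gather}
If $\lambda=-\vi$ and $F\in L^2(\R^N),$ it is the only solution of this Cauchy problem, in the sense of Remark~$\ref{rmkevo}.$
\end{thm}

The statements are gathered in Sections~\ref{seceu} (existence and uniqueness), \ref{secloc} (localization estimates) and~\ref{seccom} (compact support). They are proved, in the same order, in Sections~\ref{proofeu}, \ref{proofloc} and~\ref{proofcom}. The whole proof of the compactness of the support in $\R^N$ is Section~\ref{proofloc} and the first paragraph of Section~\ref{proofcom}.

We now fix the notation. Functions are complex-valued. Duals are taken over $\R,$ so that a function $F$ acts by $\langle F,v\rangle=\Re\int F\ovl v\dx.$ We write $r_+=\max\{r,0\}$ and, for $A\subset\R^N$ and $\rho>0,$
\begin{gather*}
A(\rho)=\big\{x\in\R^N;\ \dist(x,A)\le\rho\big\}.
\end{gather*}
The distance to the empty set is $+\infty.$

Two well-known facts will be used. The first is a corollary of Brouwer's Theorem (Lions~\cite[Chapter~1, Lemma~4.3]{Lio}): a continuous map $P$ of a finite-dimensional Euclidean space into itself has a zero if $(P(w),w)\ge0$ on some sphere centered at $0.$ The second is Nash's inequality~\cite{Nash}, in the form
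\begin{gather}
\label{nash}
\|v\|_{L^2(\R^N)}^2\le2\left(\|\nabla v\|_{L^2(\R^N)}^2+\|v\|_{L^1(\R^N)}\right)^\frac{N+4}{N+2}, \qquad v\in H^1(\R^N)\cap L^1(\R^N).
\end{gather}
We recall the proof. Let $v\neq0$ and let $E$ be the quantity in parentheses. Splitting Plancherel's formula at $|\xi|=R$ gives $\|v\|_{L^2}^2\le(2\pi)^{-N}|B(0,R)|\,\|v\|_{L^1}^2+R^{-2}\|\nabla v\|_{L^2}^2\le R^NE^2+R^{-2}E,$ and we take $R=E^{-\frac1{N+2}}.$

\section{Existence and uniqueness}
\label{seceu}

\begin{con}
\label{conH}
For the condition \eqref{dir}, $\Omega$ is any open set and $H=H^1_0(\Omega).$ For the condition \eqref{neu}, $\Omega$ is a Lipschitz open set of finite measure and $H=H^1(\Omega).$ In both cases, $\|v\|_H^2=\|\nabla v\|_{L^2(\Omega)}^2+\|v\|_{L^2(\Omega)}^2$ and $X=H\cap L^1(\Omega).$ All statements cover both conditions. The potential $\phi$ is any measurable function such that
\begin{gather*}
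\phi\ge0 \quad \text{and} \quad \phi\,v\in L^2(\Omega), \text{ for all } v\in H.
\end{gather*}
By the H\"older and Sobolev inequalities, this includes the potentials of \cite[Section~5]{BD25}, namely $0\le\phi\in L^\infty(\Omega)+L^p(\Omega)$ with $p=2$ if $N=1,$ $p>2$ if $N=2,$ and $p=N$ if $N\ge3.$
\end{con}

The notion of solution is that of \cite[Definition~2.1]{BD25}.

\begin{defi}
\label{defsol}
A \textit{saturated section} of $u$ is a measurable function $U$ with $|U|\le1$ a.e., and $U=u/|u|$ a.e.\ in $\{u\neq0\}.$ Given $F\in X^\star,$ a \textit{global weak solution} of \eqref{nls} is a function $u\in X,$ together with a saturated section $U,$ such that
\begin{gather}
\label{weak}
\Re\int_\Omega\Big(\nabla u\cdot\nabla\ovl v+(a\,U+b\,u+\phi\,u)\,\ovl v\Big)\dx=\langle F,v\rangle, \quad \text{for all } v\in X.
\end{gather}
\end{defi}

Let $\A=\C\setminus(-\infty,0].$ The assumption of \cite{BD25} on the coefficients reads
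\begin{gather}
\label{ab}
a,b\in\A, \quad \text{and} \quad \Re(b)>\frac{\Im(b)}{\Im(a)}\Re(a) \ \text{ whenever } \ \Im(a)\Im(b)<0.
\end{gather}
We use it only through the following lemma.

\begin{lem}[\textbf{Rotation}]
\label{lemrot}
Under \eqref{ab}, we have
\begin{gather}
\label{k}
k=k(a,b):=\max_{\theta\in\C,\ |\theta|=1}\min\big\{\Re(\theta),\Re(\theta a),\Re(\theta b)\big\}>0.
\end{gather}
\end{lem}

The next two results are due to B\'egout and D\'{\i}az~\cite[Theorems~2.6, 2.8 and~2.10]{BD25}. We state uniqueness only in the generality that Theorem~\ref{thmA} calls for.

\begin{thm}[\textbf{Existence and a priori bound}]
\label{thmexi}
Assume \eqref{ab} and let $F\in H^\star.$ Then \eqref{nls} has a global weak solution, and every such solution satisfies
\begin{gather}
\label{bound}
k\|u\|_H\le\|F\|_{H^\star}.
\end{gather}
\end{thm}

\begin{thm}[\textbf{Uniqueness}]
\label{thmuni}
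If $a\neq0,$ $\Re(a)\ge0$ and $b>0,$ then \eqref{nls} has at most one global weak solution $(u,U).$
\end{thm}

\begin{rmk}
\label{rmkevo}
For $\lambda=-\vi,$ the Cauchy problem \eqref{evo} is understood as in \cite{BD24}. Let $X=H^1(\R^N)\cap L^1(\R^N)$ and $f\in L^1_\loc([0,\infty);L^2(\R^N)).$ A strong solution of $\vi u_t+\Delta u+\vi U=f$ is a distributional solution in $L^1_\loc([0,\infty);X)\cap W^{1,\infty}_\loc([0,\infty);X^\star),$ where $U$ is a saturated section of $u.$ A weak solution $(u,U,f)$ is a limit of strong ones, respectively in $C([0,T];L^2),$ in $L^\infty$ weak$\star,$ and in $L^1(0,T;L^2),$ for all $T>0.$ By \cite[Proposition~2.6]{BD24}, two strong or weak solutions with the same $f$ satisfy
\begin{gather}
\label{contr}
\|u(t)-\wt u(t)\|_{L^2(\R^N)}\le\|u(0)-\wt u(0)\|_{L^2(\R^N)}, \quad \text{for all } t\ge0.
\end{gather}
The last assertion of \cite[Theorem~1.1]{BD25} is deduced from this proposition, and so is ours. It is therefore a statement about $t\ge0,$ and we claim nothing on backward uniqueness. Estimate~\eqref{contr} plays no role in the study of the support.
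\end{rmk}

\section{Estimates for spatial localization}
\label{secloc}

\begin{con}
\label{conF}
Let $K\subset\Omega$ be compact and $F\in X^\star.$ When we write $\|F\|_{L^\infty(\Omega\setminus K)},$ it is understood that $F$ is a bounded function outside $K,$ that is, $\langle F,v\rangle=\Re\int_{\Omega\setminus K}F\ovl v\dx$ for all $v\in X$ vanishing in a neighborhood of $K.$
\end{con}

\begin{rmk}
\label{rmkF}
For \eqref{dir}, this just says that the distribution $F_{|\Omega\setminus K}$ belongs to $L^\infty(\Omega\setminus K),$ because such a $v$ is a limit in $X$ of elements of $\Dr(\Omega\setminus K).$ Indeed, we may assume that $v$ is real. If $v_n\in\Dr(\Omega;\R)$ tends to $v$ in $H$ and a.e., then $\max\{-|v|,\min\{v_n,|v|\}\}$ tends to $v$ in $H$ and in $L^1(\Omega),$ has compact support in $\Omega\setminus K,$ and can be mollified. For \eqref{neu}, the convention also says that no part of $F$ is carried by $\Gamma,$ so that the boundary condition is homogeneous. The hypothesis is used in this sense in \cite[Section~8]{BD25}.
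\end{rmk}

In this section, $u$ is a global weak solution of \eqref{nls}, and we assume that for some compact set $K\subset\Omega,$ some $\theta\in\C$ and some $\kappa>0,$
\begin{gather}
\label{theta}
|\theta|=1, \qquad \Re(\theta)\ge\kappa, \qquad \Re(\theta a)\ge\kappa+\|F\|_{L^\infty(\Omega\setminus K)}.
\end{gather}

\begin{prop}[\textbf{Energy inequality}]
\label{propen}
If $\zeta:\R^N\to[0,1]$ is Lipschitz and vanishes in a neighborhood of $K,$ then
\begin{gather}
\label{en}
\frac\kappa2\int_\Omega\zeta^2\big(|\nabla u|^2+|u|\big)\dx+\Re(\theta b)\int_\Omega\zeta^2|u|^2\dx\le\frac2\kappa\int_\Omega|\nabla\zeta|^2|u|^2\dx.
\end{gather}
\end{prop}

\begin{thm}[\textbf{Vanishing}]
\label{thmvan}
There exists $\eta=\eta(N,\kappa,|b|)>0$ with the following property. If $A\subset\R^N$ is closed, $r\in(0,1],$ $A(r)\subset\Omega\setminus K$ and
\begin{gather*}
\int_{A(r)}|u|^2\dx\le\eta\,r^{N+4},
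\end{gather*}
then $u=0$ a.e.\ in $A.$
\end{thm}

\section{Compactly supported solutions}
\label{seccom}

For $a\in\C,$ we set
\begin{gather*}
\sigma(a)=\dist\big(a,(-\infty,0]\big)=
\begin{cases}
|a|, & \text{if } \Re(a)\ge0, \\
|\Im(a)|, & \text{if } \Re(a)<0.
\end{cases}
\end{gather*}

\begin{thm}[\textbf{The whole space}]
\label{thmRN}
Let $\Omega=\R^N,$ $a\in\A,$ $b\in\C$ and $F\in H^{-1}(\R^N)+L^\infty(\R^N).$ If $\|F\|_{L^\infty(\R^N\setminus K)}<\sigma(a)$ for some compact set $K,$ then every global weak solution of \eqref{nls} has compact support.
\end{thm}

\begin{thm}[\textbf{Dirichlet and Neumann problems}]
\label{thmdom}
Assume \eqref{ab} and let $k$ be given by \eqref{k}. There exists $c=c(N,a,b)>0$ with the following property. Let $K\subset\Omega$ be compact, let $0<\eps<\dist(K,\Gamma),$ and let $F\in H^\star$ satisfy
\begin{gather*}
\|F\|_{L^\infty(\Omega\setminus K)}\le\frac k2 \quad \text{and} \quad \|F\|_{H^\star}\le c\min\left\{1,\frac\eps4\right\}^\frac{N+4}2.
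\end{gather*}
Then every global weak solution of \eqref{nls} satisfies $\supp u\subset K(\eps)\subset\Omega.$
\end{thm}

The next result is not needed for the theorems. It shows that $\sigma(a)$ cannot be replaced by a larger number, even for sources that are small in $H^{-1}(\R^N).$

\begin{prop}[\textbf{Optimality}]
\label{propopt}
Let $\Omega=\R^N,$ $\phi=0,$ $(a,b)\in\C^2$ and $m>\sigma(a).$ There are sources $F$ with $\|F\|_{L^\infty(\R^N)}\le m$ and with $\|F\|_{H^{-1}(\R^N)}$ arbitrarily small, for which \eqref{nls} has a smooth global weak solution that vanishes nowhere.
\end{prop}

\begin{rmk}
\label{rmkcom}
Let us compare these statements with those of \cite{BD25}.
\begin{enumerate}
\item
There, the hypothesis is $\|F\|_{L^\infty(\Omega\setminus K)}\le\frac1M.$ Theorem~\ref{thmRN} gives \cite[Theorem~5.1]{BD25} with any $M>1/\sigma(a),$ and removes the condition on $b.$ Theorem~\ref{thmdom} gives \cite[Theorem~5.2]{BD25} with $M=2/k,$ $\eps_\star=\dist(K,\Gamma)$ and $\delta=c\min\{1,\eps/4\}^{(N+4)/2}.$
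\item
The constants of \cite{BD25} are written as functions of $|a|$ and $|b|.$ This has to be read as a dependence on $a$ and $b.$ Indeed, $(a,b)=(e^{\vi\alpha},1)$ satisfies \eqref{ab} for $0<\alpha<\pi,$ and $\sigma(a)\to0$ as $\alpha\to\pi.$ By Proposition~\ref{propopt}, no $M$ depending on the moduli alone is admissible.
\item
Since $\phi$ does not enter the constants, the assertions on $\supp u$ for the Schr\"odinger--Poisson system in \cite[Section~9]{BD25} follow by applying our two theorems with the potential $e\phi$ of that system.
\end{enumerate}
\end{rmk}

\section{Existence and uniqueness: the proofs}
\label{proofeu}

\begin{proof}[\bf Proof of Lemma~\ref{lemrot}]
Taking $\theta=(1-\vi s)/\sqrt{1+s^2},$ it suffices to find $s\in\R$ such that $\Re(a)+s\,\Im(a)$ and $\Re(b)+s\,\Im(b)$ are both positive. If $\Im(a)\Im(b)\ge0,$ any $s$ of large modulus and suitable sign will do, since the real elements of $\A$ are positive. Otherwise, at $s=-\Re(a)/\Im(a)$ the first number is zero and the second is positive by \eqref{ab}, and we move $s$ slightly.
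\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmexi}]
Let $\theta$ attain the maximum in \eqref{k}. Since $U\ovl u=|u|,$ the choice $v=\ovl\theta u$ in \eqref{weak} gives $k\|u\|_H^2\le\|F\|_{H^\star}\|u\|_H,$ which is \eqref{bound}.

For existence we use Galerkin's method. As $X$ is separable, there is an increasing sequence of finite-dimensional complex subspaces $X_n$ whose union is dense in $X.$ Equip $X_n$ with the real scalar product of $H.$ Let $g_n(z)=z/(|z|+\frac1n),$ and define a continuous map $P_n:X_n\to X_n$ by
\begin{gather*}
(P_n(w),v)=\Re\left(\theta\int_\Omega\Big(\nabla w\cdot\nabla\ovl v+\big(a\,g_n(w)+b\,w+\phi\,w\big)\ovl v\Big)\dx\right)-\langle F,\ovl\theta v\rangle, \quad v\in X_n.
\end{gather*}
Then
\begin{gather*}
(P_n(w),w)\ge k\|w\|_H^2+k\int_\Omega\frac{|w|^2}{|w|+\frac1n}\dx-\|F\|_{H^\star}\|w\|_H.
\end{gather*}
Hence $P_n$ has a zero $u_n,$ and both $\|u_n\|_H$ and $\int_\Omega|u_n|^2/(|u_n|+\frac1n)\dx$ are bounded. Along a subsequence, $u_n\to u$ weakly in $H$ and a.e.\ (by Rellich's Theorem on balls), and $g_n(u_n)\to U$ weakly$\star$ in $L^\infty(\Omega),$ with $|U|\le1.$ By Fatou's Lemma, $u\in L^1(\Omega).$ We have $g_n(u_n)\to u/|u|$ a.e.\ in $\{u\neq0\},$ so that $U=u/|u|$ there by dominated convergence. For $v\in\bigcup_jX_j,$ letting $n\to\infty$ in $(P_n(u_n),\theta v)=0$ gives \eqref{weak}. By density, \eqref{weak} holds for all $v\in X.$
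\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmuni}]
This is the monotonicity argument of \cite{BD25}, with its case analysis replaced by one identity. Given two solutions, let $w=u_1-u_2$ and $I=\int_\Omega(U_1-U_2)\ovl w\dx.$ Testing the difference of the equations with $w$ and $\vi w,$ we get
\begin{gather}
\label{diff}
\int_\Omega\big(|\nabla w|^2+(b+\phi)|w|^2\big)\dx+aI=0.
\end{gather}
Thus $\Re(I)\le0,$ because $\Re(1/a)\ge0.$ On the other hand, with $z=U_1\ovl{U_2},$ we have $|z|\le1$ and
\begin{gather*}
(U_1-U_2)\ovl w=|u_1|(1-\ovl z)+|u_2|(1-z).
\end{gather*}
The real part of this function is $(|u_1|+|u_2|)(1-\Re(z))\ge0.$ So at almost every point, either $u_1=u_2=0$ or $z=1.$ Hence $I=0.$ Then $w=0$ by \eqref{diff}, and $U_1=U_2$ by the equation.
\end{proof}

\section{Estimates for spatial localization: the proofs}
\label{proofloc}

\begin{proof}[\bf Proof of Proposition~\ref{propen}]
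The function $\ovl\theta\zeta^2u$ belongs to $X$ and vanishes near $K.$ Inserting it in \eqref{weak} and using $U\ovl u=|u|,$ we find
\begin{multline*}
\int_\Omega\zeta^2\Big(\Re(\theta)\big(|\nabla u|^2+\phi|u|^2\big)+\Re(\theta a)|u|+\Re(\theta b)|u|^2\Big)\dx \\
\le\|F\|_{L^\infty(\Omega\setminus K)}\int_\Omega\zeta^2|u|\dx+2\int_\Omega\zeta|\nabla u|\,|\nabla\zeta|\,|u|\dx.
\end{multline*}
We conclude with \eqref{theta}, $\phi\ge0,$ and $2\zeta|\nabla u||\nabla\zeta||u|\le\frac\kappa2\zeta^2|\nabla u|^2+\frac2\kappa|\nabla\zeta|^2|u|^2.$
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmvan}]
For $0<\rho\le r,$ set
\begin{gather*}
q(\rho)=\rho^{-(N+4)}\int_{A(\rho)}|u|^2\dx \quad \text{and} \quad \zeta(x)=\min\left\{1,\Big(2-\frac2\rho\dist(x,A)\Big)_+\right\}.
\end{gather*}
Then $\zeta=1$ on $A(\rho/2),$ $|\nabla\zeta|\le2/\rho,$ and $\zeta$ is supported in the closed set $A(\rho)\subset\Omega\setminus K.$ In particular $v=\zeta^2u,$ extended by $0,$ belongs to $H^1(\R^N)\cap L^1(\R^N).$ By \eqref{en} and $\rho\le1,$
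\begin{gather*}
\|\nabla v\|_{L^2}^2+\|v\|_{L^1}\le2\int_\Omega\zeta^2\big(|\nabla u|^2+|u|\big)\dx+8\int_\Omega|\nabla\zeta|^2|u|^2\dx\le C_1\rho^{N+2}q(\rho),
\end{gather*}
where $C_1=32+32\kappa^{-2}+4|b|\kappa^{-1}.$ Since $v=u$ on $A(\rho/2),$ Nash's inequality \eqref{nash} gives
\begin{gather*}
q(\rho/2)\le2\Big(\frac2\rho\Big)^{N+4}\big(C_1\rho^{N+2}q(\rho)\big)^\frac{N+4}{N+2}=C_2\,q(\rho)^{1+\frac2{N+2}},
\end{gather*}
where $C_2=2^{N+5}C_1^\frac{N+4}{N+2}.$ Let $\eta=C_2^{-\frac{N+2}2}.$ Then $q(\rho)\le\eta$ implies $q(\rho/2)\le\eta.$ As $q(r)\le\eta,$ we have $q(2^{-j}r)\le\eta$ for all $j\in\N,$ and therefore
\begin{gather*}
\int_A|u|^2\dx\le\eta\,(2^{-j}r)^{N+4}\xrightarrow[j\to\infty]{}0. \qedhere
\end{gather*}
\end{proof}

\section{Compactly supported solutions: the proofs}
\label{proofcom}

\begin{proof}[\bf Proof of Theorem~\ref{thmRN}]
Let $\theta_0=\ovl a/|a|$ if $\Re(a)\ge0,$ and $\theta_0=-\vi\sign(\Im(a))$ otherwise. Then $\Re(\theta_0)\ge0$ and $\Re(\theta_0a)=\sigma(a)>\|F\|_{L^\infty(\R^N\setminus K)}.$ So \eqref{theta} holds for some $\theta$ close to $\theta_0$ and some $\kappa>0.$ Choose $R$ so large that $K\subset\{|x|<R\}$ and $\int_{\{|x|\ge R\}}|u|^2\dx\le\eta.$ Theorem~\ref{thmvan}, with $A=\{|x|\ge R+1\}$ and $r=1,$ shows that $u=0$ a.e.\ in $A.$
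\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmdom}]
Let $\theta$ attain the maximum in \eqref{k}. Then $\Re(\theta b)>0,$ and \eqref{theta} holds with $\kappa=k/2.$ We take $c=k\sqrt\eta.$ If $K=\emptyset,$ then \eqref{en} with $\zeta=1$ gives $u=0.$ Otherwise, set
\begin{gather*}
d(x)=\dist(x,K), \qquad A=\left\{\frac\eps3\le d\le\frac{2\eps}3\right\}, \qquad r=\min\left\{1,\frac\eps4\right\}.
\end{gather*}
We have $A(r)\subset K(\eps)\setminus K,$ and $K(\eps)\subset\Omega$ because $\eps<\dist(K,\Gamma).$ By \eqref{bound}, $\|u\|_{L^2(\Omega)}^2\le\eta\,r^{N+4}.$ So $u=0$ a.e.\ in $A,$ by Theorem~\ref{thmvan}. Now apply \eqref{en} with $\zeta=\min\{1,(3d/\eps-1)_+\}.$ The right-hand side is zero, since $\nabla\zeta=0$ outside $A.$ Thus $\int_\Omega\zeta^2|u|\dx=0,$ and $\zeta=1$ outside $K(\eps).$
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmA}]
The pair $(a,b)=(\lambda,\mu)$ satisfies \eqref{ab}, and $\sigma(\lambda)=|\lambda|.$ Theorems~\ref{thmexi}, \ref{thmuni} and~\ref{thmRN}, with $\phi=0$ and the source $-F,$ give the assertions on $(u_0,U_0).$ Clearly $u\in C^\infty(\R;X),$ $\supp u(t)=\supp u_0,$ and $U$ is a saturated section of $u.$ Moreover,
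\begin{gather*}
\vi u_t+\Delta u=e^{\vi\mu t}(\Delta u_0-\mu u_0)=\lambda\,U+Fe^{\vi\mu t}.
\end{gather*}
If $\lambda=-\vi$ and $F\in L^2(\R^N),$ then $u$ is a strong solution, and its uniqueness follows from \eqref{contr}.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{propopt}]
Choose $\tau>0$ with $|a+\tau|<m.$ We construct $u$ with a phase that oscillates so fast that $-\Delta u$ is close to $\tau U.$ The polynomial $S(x)=x_1(1+|x|^2)^N$ has degree $2N+1$ and satisfies $\partial_1S\ge(1+|x|^2)^N.$ Let $h=|\nabla S|^{-2}.$ The functions $h,$ $\nabla h,$ $\Delta h,$ $h\nabla S,$ $\nabla h\cdot\nabla S$ and $h\Delta S$ are smooth and $O(|x|^{-2N})$ at infinity, so they belong to $L^1(\R^N)\cap L^\infty(\R^N).$ Set
\begin{gather*}
U_n=e^{\vi nS} \quad \text{and} \quad u_n=\frac\tau{n^2}\,h\,U_n.
\end{gather*}
Then $u_n$ vanishes nowhere, $U_n=u_n/|u_n|,$ and $u_n\to0$ in $H^1\cap L^1\cap L^\infty.$ Since $h|\nabla S|^2=1,$
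\begin{gather*}
-\Delta u_n=\tau U_n+r_n, \quad \text{where} \quad r_n=-\tau\left(\frac{\Delta h}{n^2}+\frac{\vi}n\big(2\nabla h\cdot\nabla S+h\Delta S\big)\right)U_n.
\end{gather*}
We have $r_n\to0$ in $L^2\cap L^\infty,$ and therefore $U_n=-(\Delta u_n+r_n)/\tau\to0$ in $H^{-1}.$ Thus $u_n$ is a global weak solution with the source $F_n=(a+\tau)U_n+r_n+b\,u_n,$ which satisfies $\|F_n\|_{H^{-1}}\to0$ and $\|F_n\|_{L^\infty}\to|a+\tau|<m.$
\end{proof}

\end{document}
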